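\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\z}{\hat{\mathbf{z}}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Sset}{\mathscr{S}}
\newcommand{\UOR}{\mathbf{U}^{\mathrm{OR}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Order Reconstruction for Nematics on Squares:\\ Global Minimizers and Bifurcation in the Full Landau-de Gennes Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

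\begin{document}
\maketitle

\begin{abstract}
We study the Landau-de Gennes energy, with all five components of the $\Q$-tensor, on a square of size $\lambda$ with tangent boundary conditions. Canevari, Majumdar and Spicer found a pitchfork bifurcation from the order reconstruction (OR) solution in a scalar reduction of this problem, at the temperature $A=-B^2/3C$. We treat the full problem for every $A\le -5B^2/96C$. At each size, the global minimizers are either the OR solution alone or exactly two diagonal solutions. The OR solution is the minimizer up to a critical size $\lambda_*$, where a supercritical pitchfork bifurcation produces the diagonal solutions. These remain the minimizers for all $\lambda>\lambda_*$ in the setting of Canevari, Majumdar and Spicer, and also for $-B^2/C\le A\le -B^2/8C$ on squares with sharp or slightly truncated vertices. The scalar bifurcation occurs strictly after $\lambda_*$, and its branches are unstable. For every $A<0$, the normal to the square is an eigenvector of every global minimizer.
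\end{abstract}

\section{Introduction}

A nematic liquid crystal in a square well with tangent anchoring has to reconcile two orthogonal directions of alignment. In micron-sized wells it does so by rotating the director, and one observes diagonal and rotated states \cite{tsakonas}. In much smaller wells, simulations of the Landau-de Gennes (LdG) model show a state with a constant eigenframe and a uniaxial cross on the diagonals \cite{km}. This is the well order reconstruction (OR) solution. We are interested in the passage from one regime to the other as the size $\lambda$ of the well grows.

Lamy \cite{lamy} proved a pitchfork bifurcation for the analogous one-dimensional cell, in a restricted range of temperatures. The square was analysed by Canevari, Majumdar and Spicer \cite{cms}. At the temperature $A=-B^2/3C$, they describe the OR solution by a saddle solution of the Allen-Cahn equation and show that it is the only critical point for small $\lambda$. Their main theorem gives a unique size $\lambda_{\mathrm c}$ at which a symmetric pitchfork bifurcation occurs in this scalar equation. Wang, Canevari and Majumdar \cite{wcm} later pointed out that it is unclear whether a supercritical pitchfork bifurcation holds for the full problem with five degrees of freedom. Canevari, Harris, Majumdar and Wang \cite{chmw} constructed the OR solution for all $A<0$, and proved its global stability for small $\lambda$ and its instability for large $\lambda$. For intermediate sizes, computations in reduced models \cite{robinson,fmz} show the OR solution bifurcating first to two stable diagonal solutions, and then to two unstable ``boundary distortion'' solutions with a constant eigenframe.

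We answer the question of \cite{wcm}, and identify the global minimizers, for all $A\le-5B^2/96C$. No symmetry or ansatz is imposed on competitors, and the square may have sharp vertices.

In Section~\ref{sec:planar}, we prove for all $A<0$ and all $\lambda$ that global minimizers have the normal $\z$ as an eigenvector. This property is usually assumed, or derived in a thin-film limit \cite{gms}. In Section~\ref{sec:min}, we show that for $A\le-5B^2/96C$ the global minimality of such a critical point is decided by one scalar eigenvalue. Consequently the minimizers are either one OR solution or two diagonal solutions. Section~\ref{sec:bif} contains the main result, Theorem~\ref{th:main}: the first alternative holds up to a size $\lambda_*$, where it gives way to the second through a supercritical pitchfork bifurcation of the full system. In Section~\ref{sec:unique}, we show that there is no further change of minimizer in two cases. One is the exact setting of \cite{cms}. The other is the interval $-B^2/C\le A\le-B^2/8C$, with small or no truncation of the vertices. We do not prove this last property at the remaining temperatures.

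Our minimality argument follows Ignat, Nguyen, Slastikov and Zarnescu \cite{inszGL}, who proved a dichotomy of this kind for Ginzburg-Landau potentials that are convex in the squared modulus. Their argument applies to the square if $A=-B^2/3C$ and three of the five components are frozen. For the LdG energy on a disc, the same authors proved uniqueness of radial profiles when $B^2\le3|A|C$, with a remark extending this to $B^2\le\frac{75}{7}|A|C$ \cite{inszhalf}, and classified the minimizers on large discs for even winding \cite{inszdisc}. The cubic term in the potential prevents a direct use of \cite{inszGL}. We handle it by completing a square with the help of the least eigenvalue of $\Q$, and by a contraction of the space of $\Q$-tensors that preserves eigenvalues.

\section{Preliminaries}

Let $S_0$ be the space of symmetric traceless $3\times3$ matrices. The bulk potential is
\[
f_B(\Q)=\frac A2|\Q|^2-\frac B3\tr\Q^3+\frac C4|\Q|^4,\qquad A<0<B,\,C .
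\]
Its minimizers are the tensors $s_+(\n\otimes\n-\I/3)$ with $|\n|=1$ and $s_+=(B+\sqrt{B^2-24AC})/4C$. After rescaling the well, the energy density is $\frac12|\nabla\Q|^2+\frac{\lambda^2}{L}f_B(\Q)$, where $L>0$ is the elastic constant. We use the parameters
\[
k:=\frac{\lambda^2Cs_+^2}{2L},\qquad b:=\frac{B}{Cs_+}\in(0,2),\qquad\text{so that}\quad A=\frac{B^2}{C}\,\frac{b-2}{3b^2}.
\]
Thus $k$ measures the size, and $b$ is an increasing function of the temperature. The values $b=\frac23,\,1,\,\frac43,\,\frac85$ correspond to $AC/B^2=-1,\,-\frac13,\,-\frac18,\,-\frac5{96}$.

The domain is
\[
\Omega:=\{(x,y): |x|+|y|<1,\ |x|<1-\varepsilon,\ |y|<1-\varepsilon\},\qquad 0\le\varepsilon<\tfrac12 ,
\]
and $\Omega_+:=\Omega\cap\{x>0,\,y>0\}$. The diagonals of the square are the coordinate axes. The long edges lie on $|x|+|y|=1$, and the short edges disappear when $\varepsilon=0$. In the frame $\n_1=(-1,1,0)/\sqrt2$, $\n_2=(1,1,0)/\sqrt2$, $\z$, we write
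\[
\Q=\frac{s_+}{2}\U,\qquad
\U=\begin{pmatrix} w/3+u& v& p_1\\ v& w/3-u& p_2\\ p_1&p_2&-2w/3\end{pmatrix},\qquad \rho:=u^2+v^2 .
\]
The variables of \cite{cms} are $(q_1,q_2,q_3)=s_+(u/2,\,v/2,\,-w/6)$. We call $\U$ \emph{planar} if $\p=(p_1,p_2)=0$, and then write $\U=(u,v,w)$.

The boundary datum is $(u_{\mathrm b},0,1)$. We assume that $u_{\mathrm b}$ is piecewise continuous and odd in both $x$ and $y$. In the first quadrant, we require $0\le u_{\mathrm b}\le1$, with $u_{\mathrm b}=1$ on the long edge. This is the tangent uniaxial condition on all long edges. The datum may depend on $k$, provided $k\mapsto u_{\mathrm b}\in L^\infty(\partial\Omega)$ is real analytic. Two cases will play a special role.
\begin{itemize}
\item[(I)] The setting of \cite{cms}: $A=-B^2/3C$, $0<\varepsilon<\frac12$, and on the short edges
\[
|u_{\mathrm b}|=1-\frac{\sinh(\sqrt{2k}\,(\varepsilon-s))}{\sinh(\sqrt{2k}\,\varepsilon)},\qquad s=\min\{|x|,|y|\}.
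\]
\item[(II)] $-B^2/C\le A\le-B^2/8C$, $0\le\varepsilon\le\frac1{10}$, and $u_{\mathrm b}$ is independent of $k$.
\end{itemize}

Let $u_0$ be the bounded harmonic extension of $u_{\mathrm b}$, and let $\U_0:=(u_0,0,1)$. The admissible class is $\U_0+H^1_0(\Omega,S_0)$, and the energy is
\[
E_k[\U]:=\int_\Omega\frac12|\nabla(\U-\U_0)|^2+kW(\U),\qquad
W(\U):=\alpha N-\frac b3\tr\U^3+\frac12N^2,
\]
where $N:=\frac12|\U|^2=\rho+\frac13w^2+|\p|^2$ and $\alpha:=\frac13(2b-4)$. For Lipschitz data, $\frac14s_+^2E_k$ differs from the usual LdG energy by a constant. Subtracting $\U_0$ allows us to include the jumps at sharp vertices. Global minimizers exist by the direct method. Critical points solve
\begin{equation}\label{EL}
\Delta\U=k\big\{(\alpha+N)\U-b\big(\U^2-\tfrac13|\U|^2\I\big)\big\}.
\end{equation}
They are smooth in $\Omega$. Since $\Omega$ is convex, $\U-\U_0\in H^2(\Omega)\subset C(\overline\Omega)$ \cite[Chapter~3]{grisvard}. In particular $w\to1$ and $\limsup\rho\le1$ at the boundary.

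We set
\begin{gather}
V:=N+\alpha-\tfrac{2b}3w,\qquad G(t):=\tfrac{8b}{27}t^3-\tfrac12\big(\alpha-\tfrac{2b}3t\big)^2,\notag\\
G'(t)=\tfrac{4b}9(t-1)(2t+2-b),\qquad G''(t)=\tfrac{4b}9(4t-b).\label{G}
\end{gather}
For planar tensors, expansion gives
\begin{equation}\label{Vplanar}
V=\rho-1+\tfrac13\big[(w-b)^2-(1-b)^2\big],\qquad G'(w)-\tfrac{2b}3V=\tfrac{2b}3(w^2-\rho),
\end{equation}
and \eqref{EL} becomes
\begin{equation}\label{ELplanar}
\Delta u=kVu,\qquad \Delta v=kVv,\qquad
\Delta w=k\big\{wV+b(w^2-\rho)\big\}=k\big\{(w-b)V+\tfrac32G'(w)\big\}.
\end{equation}
For any critical point, the out-of-plane components satisfy
\begin{equation}\label{ELp}
\Delta\p=k(V+bw-b\M)\p,\qquad \M:=\begin{pmatrix}u&v\\v&-u\end{pmatrix}.
\end{equation}

To a planar critical point $\U$ we associate the operator $\Lop:=-\Delta+kV$ on $H_0^1(\Omega)$. We denote its first eigenvalue by $\mu(\U)$, and its positive first eigenfunction by $\eta$, with $\int_\Omega\eta^2=1$. A planar critical point with $w>0$ and $xy\,u\ge0$ is called an \emph{OR solution} if $v\equiv0$, and a \emph{diagonal solution} if $v$ vanishes nowhere in $\Omega$. A critical point is \emph{unstable} if the second variation is negative in some direction.

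\section{Reduction to Planar Tensors for \texorpdfstring{$A<0$}{A<0}}\label{sec:planar}
\providecommand{\texorpdfstring}[2]{#1}

We begin with pointwise bounds. Those in \eqref{bounds1} are due to \cite{chmw}; we include a short proof that covers our data.

\begin{lemma}\label{lem:bounds}
Let $(u,v,w)$ be a planar critical point with $w\ge0$. Then, in $\Omega$,
\begin{gather}
\rho<w^2,\qquad \min\{1,2-b\}\le w\le\max\{1,2-b\},\label{bounds1}\\
V<0,\qquad b(2-b)-\rho\le-V\le1-\rho,\qquad (w-b)G'(w)\ge0.\label{bounds2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Delta w\le k(V+bw)w$, the strong maximum principle gives $w>0$ on $\overline\Omega$. Let $\xi:=(u,v)/w$ and $\zeta:=1-|\xi|^2$. By \eqref{ELplanar}, $\dv(w^2\nabla\xi)=-kbw^3\zeta\,\xi$, and so
\[
-\dv(w^2\nabla\zeta)+2kbw^3|\xi|^2\zeta=2w^2|\nabla\xi|^2 .
\]
We have $\liminf\zeta\ge0$ at the boundary, and $\xi$ is not constant. Hence $\zeta>0$. The equation for $w$ can be written as
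\[
\Delta w=k\big\{\tfrac13\zeta\,w(w+2)(w+b-2)+\tfrac23|\xi|^2w(w-1)(2w+2-b)\big\}.
\]
The right-hand side is positive if $w>\max\{1,2-b\}$ and negative if $w<\min\{1,2-b\}$. This proves \eqref{bounds1}.

We may therefore write $w=1+(1-b)t$ with $0\le t\le1$, so that $w-b=(1-b)(1+t)$. The last two assertions in \eqref{bounds2} follow from \eqref{G} and \eqref{Vplanar}. Finally,
\[
\Delta V-k\big(2\rho+\tfrac23(w-b)^2\big)V\ge2|\nabla u|^2+k(w-b)G'(w)\ge2|\nabla u|^2,
\]
and $\limsup V\le0$ at the boundary. As $u$ is not constant, $V<0$.
\end{proof}

For $\U\in S_0$, let $-\frac23\omega(\U)$ be the least eigenvalue of $\U$. Then $\omega\ge0$ and $\omega\ge w$, and $\omega=w$ only if $\z$ is an eigenvector. The characteristic equation gives $\tr\U^3=2N\omega-\frac89\omega^3$. Therefore
\begin{equation}\label{square}
W=\tfrac12(V^\sharp)^2+G(\omega),\qquad\text{where}\quad V^\sharp:=N+\alpha-\tfrac{2b}3\omega .
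\end{equation}
For the critical points of Lemma~\ref{lem:bounds}, $\omega=w$ and $V^\sharp=V$. In what follows, a tilde marks quantities computed from $\tilde\U$.

\begin{lemma}\label{lem:identity}
Let $\U$ be a planar critical point with $w\ge0$, and let $\tilde\U=\U+\Phi$ be any admissible map. Then
\begin{equation}\label{identity}
\begin{split}
E_k[\tilde\U]-E_k[\U]={}&\frac12\int_\Omega\big(|\nabla\Phi|^2+kV|\Phi|^2\big)\\
&+k\int_\Omega\Big\{\frac12(\tilde V^\sharp-V)^2+\frac{2b}3(w^2-\rho)(\tilde\omega-\tilde w)+D(\tilde\omega,w)\Big\},
\end{split}
\end{equation}
where $D(s,t):=G(s)-G(t)-G'(t)(s-t)$.
\end{lemma}

\begin{proof}
We have $\tilde V^\sharp-V=\U:\Phi+\frac12|\Phi|^2-\frac{2b}3(\tilde\omega-w)$. By \eqref{square} and \eqref{Vplanar},
\[
W(\tilde\U)-W(\U)=\tfrac12(\tilde V^\sharp-V)^2+V\,\U:\Phi+\tfrac12V|\Phi|^2+\tfrac{2b}3(w^2-\rho)(\tilde\omega-w)+D(\tilde\omega,w).
\]
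The derivative of $W$ at $\U$ in the direction $\Phi$ is $V\,\U:\Phi+\frac{2b}3(w^2-\rho)(\tilde w-w)$. Since $\U$ is critical, $k$ times its integral cancels the term $\int_\Omega\nabla(\U-\U_0):\nabla\Phi$ in the expansion of the energy.
\end{proof}

Next we fold $S_0$ onto a set of planar tensors. Write
\[
\U=\sigma\I+\beta\,\e_1\otimes\e_1-\gamma\,\e_3\otimes\e_3,\qquad\beta,\gamma\ge0,
\]
where $\sigma$ is the middle eigenvalue and $\e_1,\e_3$ are orthonormal. Choose $\theta\in[0,\pi/2]$ with $\cos\theta=|\e_1\cdot\n_1|$, and define
\[
\Pi\U:=\sigma\I+\beta\,\mathbf m\otimes\mathbf m-\gamma\,\z\otimes\z,\qquad \mathbf m:=\cos\theta\,\n_1+\sin\theta\,\n_2 .
\]
This is well defined, because $\theta$ is determined whenever $\beta>0$. The tensor $\Pi\U$ has the same eigenvalues as $\U$. It is planar, with $v\ge0$ and $w=\omega(\U)$. Also $\Pi\U_0=\U_0$, because $|u_0|\le1$.

\begin{lemma}\label{lem:fold}
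If $\U$ is admissible, then so is $\Pi\U$, and $E_k[\Pi\U]\le E_k[\U]$.
\end{lemma}

\begin{proof}
We first show that $\Pi$ is $1$-Lipschitz. It preserves norms, so it suffices to check that $\U:\U'\le\Pi\U:\Pi\U'$. Up to a term that depends only on the eigenvalues, $\U:\U'$ equals
\[
\beta\beta'(\e_1\cdot\e_1')^2+\gamma\gamma'(\e_3\cdot\e_3')^2-\beta\gamma'(\e_1\cdot\e_3')^2-\gamma\beta'(\e_3\cdot\e_1')^2 .
\]
For the folded tensors, this expression is $\beta\beta'\cos^2(\theta-\theta')+\gamma\gamma'$. The claim follows from $|\e_1\cdot\e_1'|\le\cos\theta\cos\theta'+\sin\theta\sin\theta'$.

Let $\Psi\in C_c^\infty(\Omega,S_0)$ have support in an open set $\Omega'\Subset\Omega$. Then $\Psi':=\Pi(\U_0+\Psi)-\U_0$ is Lipschitz and vanishes where $\Psi$ does. As $\U_0$ is harmonic,
\[
\int_\Omega|\nabla\Psi'|^2=\int_{\Omega'}\big(|\nabla\Pi(\U_0+\Psi)|^2-|\nabla\U_0|^2\big)\le\int_{\Omega'}\big(|\nabla(\U_0+\Psi)|^2-|\nabla\U_0|^2\big)=\int_\Omega|\nabla\Psi|^2 .
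\]
By density and weak lower semicontinuity, $\Psi'\in H^1_0$ and $\|\nabla\Psi'\|_2\le\|\nabla\Psi\|_2$ for every $\Psi\in H_0^1$. Since $W\circ\Pi=W$, the lemma follows.
\end{proof}

\begin{theorem}\label{th:planar}
For all $A<0$ and $k>0$, every global minimizer $\tilde\U$ of $E_k$ is planar, with $\tilde w>0$ and $\mu(\tilde\U)\ge0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fold}, $\U:=\Pi\tilde\U=(u,v,w)$ is also a global minimizer, and $v,w\ge0$. We claim that $\mu(\U)\ge0$. If $v\not\equiv0$, then $v$ is a non-negative eigenfunction of $\Lop$ with eigenvalue zero, so $\mu(\U)=0$. If $v\equiv0$, the claim follows from
\[
E_k[(u,t\eta,w)]-E_k[\U]=t^2\mu(\U)+O(t^4).
\]

Now apply \eqref{identity}. The left-hand side is zero, and the first integral is non-negative. Since $\U$ and $\tilde\U$ have the same eigenvalues, $\tilde\omega=w$ and $\tilde V^\sharp=V$. Hence $\int_\Omega(w^2-\rho)(\tilde\omega-\tilde w)\le0$. By \eqref{bounds1}, this forces $\tilde w=\tilde\omega$. Thus $\tilde\U$ is planar, $\tilde w=w>0$ and $\tilde V=V$.
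\end{proof}

\section{The Order Reconstruction and Diagonal Solutions}\label{sec:min}

From now on we assume $A\le-5B^2/96C$, that is, $b\le\frac85$. This is precisely the condition $\min\{1,2-b\}\ge b/4$. By \eqref{G}, it makes $G$ strictly convex on the range of $w$ allowed by \eqref{bounds1}.

\begin{theorem}\label{th:min}
Let $A\le-5B^2/96C$ and $k>0$. A planar critical point $\U=(u,v,w)$ with $w>0$ is a global minimizer if and only if $\mu(\U)\ge0$. In that case the global minimizers are exactly $(u,\pm v,w)$, the function $u$ is odd in $x$ and in $y$, and $v,w$ are even. In particular, either there is a unique global minimizer and it is an OR solution, or there are exactly two and they are diagonal solutions.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{th:planar}. Suppose that $\mu(\U)\ge0$, and let $\tilde\U$ be any global minimizer. By Theorem~\ref{th:planar} and Lemma~\ref{lem:bounds}, $\tilde\U$ is planar and $\tilde\omega=\tilde w\ge b/4$. Also $w\ge b/4$. Every term on the right of \eqref{identity} is therefore non-negative, whereas the left-hand side is non-positive. So $\U$ is a global minimizer and all these terms vanish. This gives $\tilde w=w$, then $\tilde\rho=\rho$, and $\tilde u-u,\ \tilde v-v\in\ker\Lop$.

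Recall that $v\in\ker\Lop$. If $\mu(\U)>0$, it follows that $v=0$ and $\tilde\U=\U$. If $\mu(\U)=0$, then $\tilde u=u+c\eta$, $v=c_1\eta$ and $\tilde v=c_2\eta$ for some constants. The equality $\tilde\rho=\rho$ becomes
\[
2cu+(c^2+c_2^2-c_1^2)\eta=0 .
\]
Since $u\notin H_0^1(\Omega)$, we get $c=0$ and $c_2=\pm c_1$. Conversely, $(u,-v,w)$ has the same energy as $\U$. We have also shown that $v$ vanishes everywhere or nowhere.

The map $(u,v,w)(x,y)\mapsto(-u,v,w)(-x,y)$ and its analogue in $y$ preserve the energy and the admissible class. The minimizer with $v\ge0$ is unique, so it is fixed by both maps. Finally, the first Dirichlet eigenvalue of $\Lop$ on $\Omega_+$ is strictly larger than $\mu(\U)$, hence positive. We have $u-u_0\in H_0^1(\Omega_+)$ and $\Lop(u-u_0)=-kVu_0\ge0$ in $\Omega_+$. The maximum principle gives $u\ge u_0>0$ there.
\end{proof}

When the minimizer is an OR solution, it is the one constructed in \cite{cms,chmw}, because those solutions minimize the energy in a symmetry class that contains it. For the diagonal minimizers, $u=0$ and $v\neq0$ on the axes. The leading eigenvector there is $(\n_1\pm\n_2)/\sqrt2$, which is parallel to a diagonal of the square.

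We now compute the second variation at a planar critical point with $w>0$. Let $\Phi\in H_0^1(\Omega,S_0)$ have components $(\phi,\chi,\psi,\p)$ in place of $(u,v,w,\p)$. By \eqref{ELplanar} and \eqref{ELp},
\begin{equation}\label{hessian}
\begin{split}
\tfrac12\delta^2E_k[\Phi]={}&\langle\Lop\phi,\phi\rangle+\langle\Lop\chi,\chi\rangle+\tfrac13\langle\Lop\psi,\psi\rangle+\langle\Lop\p,\p\rangle\\
&+k\int_\Omega\big\{\tfrac12Z^2+\tfrac12G''(w)\psi^2+b\,\p\cdot(w-\M)\p\big\},
\end{split}
\end{equation}
where $Z:=2u\phi+2v\chi+\frac23(w-b)\psi$. In particular, if $v\equiv0$ and $\mu(\U)<0$, then $\U$ is unstable in the direction $\chi=\eta$.

\begin{lemma}\label{lem:kernel}
At a global minimizer, $\delta^2E_k$ is coercive on $H^1_0(\Omega,S_0)$ unless $v\equiv0$ and $\mu(\U)=0$. In that case its kernel is spanned by $(\phi,\chi,\psi,\p)=(0,\eta,0,0)$.
\end{lemma}

\begin{proof}
The form is a compact perturbation of the Dirichlet form, so it suffices to find its null vectors. All the terms in \eqref{hessian} are non-negative, and there are no null vectors if $\mu(\U)>0$. If $\mu(\U)=0$, each component of a null vector is a multiple of $\eta$. The matrix $w-\M$ is positive definite by \eqref{bounds1}, so $\p=0$. Near the boundary $G''(w)>0$, so $\psi=0$. Then $Z=0$ reads $c_1u+c_2v=0$, where $\phi=c_1\eta$ and $\chi=c_2\eta$. Since $v\in H_0^1$ and $u\notin H_0^1$, we obtain $c_1=0$ and $c_2v=0$.
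\end{proof}

Let $\U^{\min}_k$ be the global minimizer with $v\ge0$.

\begin{lemma}\label{lem:cont}
The map $k\mapsto\U^{\min}_k-\U_0\in H^1_0(\Omega,S_0)$ is continuous. It is analytic near every $k$ for which $v\not\equiv0$.
\end{lemma}

\begin{proof}
If $k_j\to k$, comparison with $\U_0$ shows that $\U^{\min}_{k_j}-\U_0$ is bounded in $H_0^1$. By lower semicontinuity, each weak limit gives a minimizer of $E_k$ with $v\ge0$, and this minimizer is unique. The right-hand side of \eqref{EL} converges in $L^2$, so the convergence is strong. The second assertion follows from Lemma~\ref{lem:kernel} and the analytic implicit function theorem.
\end{proof}

\section{Bifurcation of the OR LdG Critical Point}\label{sec:bif}

The aim of this section and the next is to prove the following theorem. It concerns critical points of the full energy $E_k$, and the critical size is $\lambda_*=(2Lk_*/Cs_+^2)^{1/2}$.

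\begin{theorem}\label{th:main}
Let $A\le-5B^2/96C$. There is a number $k_*\ge\pi^2$ with the following properties.
\begin{enumerate}
\item[(i)] For $0<k\le k_*$, there is a unique global minimizer, and it is an OR solution $\UOR_k$.
\item[(ii)] A supercritical pitchfork bifurcation occurs at $k_*$. More precisely, $\UOR_k$ continues analytically, as an OR solution, to an interval $|k-k_*|<\delta$. For $k$ in this interval, the critical points in a fixed $H^1_0$-neighbourhood of the bifurcation point are
\begin{itemize}
\item $\UOR_k$ alone, if $k\le k_*$;
\item $\UOR_k$, which is unstable, and two diagonal solutions $(u,\pm v,w)$, which are the only global minimizers, if $k>k_*$.
\end{itemize}
\item[(iii)] Let $\mu(k):=\mu(\UOR_k)$, and let $\eta$ be the first eigenfunction at $k_*$. Then $\mu(k_*)=0$, and there is $\Gamma>0$ such that
\[
v=\sqrt{-\mu(k)/\Gamma}\;\big(\eta+o(1)\big)\quad\text{in }H^1_0(\Omega),\text{ as }k\searrow k_* .
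\]
\item[(iv)] For all sufficiently large $k$, the global minimizers are two diagonal solutions.
\item[(v)] In cases {\rm(I)} and {\rm(II)}, $\mu'(k_*)<0$, and for \emph{every} $k>k_*$ the global minimizers are two diagonal solutions. They are non-degenerate and form two analytic branches over $(k_*,\infty)$. In case {\rm(II)}, $k_*\le\frac53\pi^2$.
\end{enumerate}
\end{theorem}

In (ii), distances are measured between the maps $\U-\U_0$. Let $\Sset$ be the set of $k>0$ for which $\U_k^{\min}$ is an OR solution. It is closed in $(0,\infty)$ by Lemma~\ref{lem:cont}.

\begin{lemma}\label{lem:S}
The set $\Sset$ contains $(0,\pi^2)$ and is bounded.
\end{lemma}

\begin{proof}
The first Dirichlet eigenvalue of $\Omega$ is at least $\pi^2$, and $V\ge-1$. For $k<\pi^2$ we thus have $\mu(\U_k^{\min})>0$, which forces $v\equiv0$.

Let $k\in\Sset$ be large. We have $u(0)=0$, $|u|\le1$ and $|\Delta u|\le k$. The interior gradient estimate bounds $|\nabla u|$ on $B_{1/4}$ by a constant times $\sqrt k$. By \eqref{bounds2}, there is $c=c(b)>0$ such that $-V\ge\frac12b(2-b)$ on the disc $B_{c/\sqrt k}$. Let $\chi$ equal $1$ on this disc, vanish outside $B_{1/2}$, and be harmonic in between. Since $V<0$ everywhere,
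\[
0\le\langle\Lop\chi,\chi\rangle\le\frac{2\pi}{\log(\sqrt k/2c)}-\frac{\pi c^2}2\,b(2-b).
\]
This bounds $k$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $k_0\in\Sset$. For $k$ near $k_0$ there is an analytic branch $\UOR_k=(u_k,0,w_k)$ of OR solutions through $\U^{\min}_{k_0}$, with $u_k$ odd in $x$ and in $y$. The function $\mu(k):=\mu(\UOR_k)$ is analytic, and
\begin{equation}\label{Smu}
k\in\Sset\iff\mu(k)\ge0 .
\end{equation}
Any other critical point near $\U^{\min}_{k_0}$ is a diagonal global minimizer.
\end{lemma}

\begin{proof}
In the equations \eqref{ELplanar} for $u$ and $w$, replace $v^2$ by a given function $f\in L^2(\Omega)$. The resulting system is an analytic equation in $H^{-1}\times H^{-1}$ for the unknown $(u-u_0,w-1)\in H_0^1\times H_0^1$. Its linearization at $k=k_0$, $f=0$ is invertible by Lemma~\ref{lem:kernel}. It therefore has a locally unique solution $(u,w)=\mathcal U(k,f)$, which is analytic in $(k,f)$. Set $(u_k,w_k):=\mathcal U(k,0)$.

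Local uniqueness gives the symmetries. The $H^2$-estimate shows that $w_k$ is uniformly close to $w_{k_0}$, so $w_k>0$. The first eigenvalue of $\Lop$ on $\Omega_+$ stays positive, and hence $u_k>0$ in $\Omega_+$, as in the proof of Theorem~\ref{th:min}. A simple eigenvalue depends analytically on the potential in $L^2(\Omega)$ \cite[Chapter~VII]{kato}, so $\mu$ is analytic.

Let $\U$ be a critical point of $E_k$, with $(k,\U)$ close to $(k_0,\U^{\min}_{k_0})$. We regard \eqref{ELp} as a linear equation for $\p$. Its potential is close in $L^2$ to the potential at $k_0$, whose quadratic form is coercive by Lemma~\ref{lem:kernel}. Hence $\p=0$. As before, $w>0$. If $v\equiv0$, then $\U=\UOR_k$ by local uniqueness. Otherwise zero is an eigenvalue of the operator $\Lop$ associated with $\U$. The second eigenvalue is positive at $k_0$, and remains so nearby. Therefore $\mu(\U)=0$, and $\U$ is a diagonal global minimizer by Theorem~\ref{th:min}.

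If $\mu(k)\ge0$, then $k\in\Sset$ by Theorem~\ref{th:min}. If $k\in\Sset$, then Lemma~\ref{lem:cont} and local uniqueness give $\U_k^{\min}=\UOR_k$, so $\mu(k)\ge0$.
\end{proof}

Part (v) rests on the next proposition, which is proved in Section~\ref{sec:unique}.

\begin{proposition}\label{prop:trans}
In cases {\rm(I)} and {\rm(II)}, if $k\in\Sset$ and $\mu(k)=0$, then $\mu'(k)<0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Define $k_*:=\sup\{k:(0,k]\subset\Sset\}$. By Lemma~\ref{lem:S}, $\pi^2\le k_*<\infty$, and (iv) holds. Since $\Sset$ is closed, $k_*\in\Sset$, which gives (i).

Apply Lemma~\ref{lem:local} at $k_*$. By \eqref{Smu}, $\mu$ is negative at points arbitrarily close to $k_*$ on the right. As $\mu$ is analytic and $\mu(k_*)\ge0$, we conclude that $\mu(k_*)=0$ and $\mu<0$ on some interval $(k_*,k_*+\delta)$. On this interval $\UOR_k$ is unstable and the global minimizers are diagonal. They converge to $\UOR_{k_*}$ as $k\searrow k_*$, by Lemma~\ref{lem:cont}. The last assertion of Lemma~\ref{lem:local} now gives (ii).

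For (iii), write $\U_k^{\min}=(u,v,w)$ and $t:=\|v\|_2$, and let $k\searrow k_*$. Then $t\to0$. The function $v/t$ is the first eigenfunction of the operator associated with $\U_k^{\min}$, so $v/t\to\eta$ in $H_0^1$. Hence
\[
(u,w)=\mathcal U(k,v^2)=(u_k,w_k)+t^2(\phi,\psi)+o(t^2).
\]
With $u_*:=u_{k_*}$, $w_*:=w_{k_*}$ and $Y:=\eta^2+2u_*\phi+\frac23(w_*-b)\psi$, the pair $(\phi,\psi)$ solves
\[
\Lop\phi+k_*u_*Y=0,\qquad \Lop\psi+\tfrac32k_*G''(w_*)\psi+k_*(w_*-b)Y=0 ,
\]
where $\Lop$ is the operator at $k_*$. The functions $V$ of $\U^{\min}_k$ and $\UOR_k$ differ by $t^2Y+o(t^2)$ in $L^2$. Expanding the first eigenvalue gives
\[
0=\mu(\U_k^{\min})=\mu(k)+\Gamma t^2+o(t^2),\qquad \Gamma:=k_*\int_\Omega Y\eta^2 .
\]
We test the linear system with $(2\phi,\frac23\psi)$ and obtain
\[
\Gamma=k_*\int_\Omega Y^2+2\langle\Lop\phi,\phi\rangle+\tfrac23\langle\Lop\psi,\psi\rangle+k_*\int_\Omega G''(w_*)\psi^2\ge0 .
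\]
If $\Gamma=0$, then $Y=0$, and $\psi=0$ as in Lemma~\ref{lem:kernel}. This is impossible, since then $Y=\eta^2>0$ at the origin. So $\Gamma>0$, and (iii) follows.

In cases (I) and (II), Proposition~\ref{prop:trans} gives $\mu'(k_*)<0$. Suppose that $\Sset$ meets $(k_*,\infty)$. By (ii), the intersection has a least element $k_1>k_*$. By \eqref{Smu}, $\mu(k_1)\ge0$ and $\mu<0$ just to the left of $k_1$. Thus $\mu(k_1)=0$ and $\mu'(k_1)\ge0$, contradicting Proposition~\ref{prop:trans}. Hence $\Sset=(0,k_*]$. Lemmas~\ref{lem:kernel} and~\ref{lem:cont} give non-degeneracy and analyticity, and the bound on $k_*$ is Lemma~\ref{lem:kbound} below.
\end{proof}

\begin{corollary}
In cases {\rm(I)} and {\rm(II)}, every planar critical point with $v\equiv0$ and $w>0$ is unstable, except for $\UOR_k$ with $k\le k_*$. In case {\rm(I)}, the scalar bifurcation point of \cite{cms} satisfies $\lambda_{\mathrm c}>\lambda_*$, and the branches that emanate from it are unstable.
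\end{corollary}

\begin{proof}
By Theorem~\ref{th:min}, such a critical point is either the unique global minimizer or has $\mu<0$. This gives the first assertion. At $\lambda_{\mathrm c}$, the scalar linearization $\Lop+2ku^2$ has first eigenvalue zero, so the OR solution has $\mu<0$. Hence $\lambda_{\mathrm c}>\lambda_*$. The bifurcating solutions have $v\equiv0$ and $w\equiv1$, so the first assertion applies to them.
\end{proof}

\section{Uniqueness of the Critical Size}\label{sec:unique}

\subsection{The special temperature}

Here we use the dilation argument of \cite{cms}. In case (I), $w_k\equiv1$ and $V=u_k^2-1$, so $u_k$ solves the Allen-Cahn equation. We recall two facts from \cite[Lemmas~4.2 and~5.3]{cms}. For each $k$, this equation has exactly one solution with the given datum and $xy\,u\ge0$. Moreover, the function $\theta\mapsto u_{\theta^2k}(\rr/\theta)$ has a strictly negative derivative whenever $\rr/\theta\in\Omega_+$.

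\begin{proof}[Proof of Proposition~\ref{prop:trans} in case {\rm(I)}]
Extend $\eta$ by zero. For $\theta>1$, we use $\theta\eta(\theta\rr)$ as a test function for $\mu(\theta^2k)$. Since $\mu(k)=0$, this gives
\[
\mu(\theta^2k)\le\theta^2k\int_\Omega\big\{u_{\theta^2k}(\rr/\theta)^2-u_k(\rr)^2\big\}\eta^2 .
\]
The integrand is non-positive. Away from the axes, its derivative at $\theta=1$ is strictly negative. We divide by $\theta-1$ and apply Fatou's lemma to obtain $\mu'(k)<0$.
\end{proof}

\subsection{An interval of temperatures}

In case (II) we use explicit estimates instead, which do not depend on the datum on the short edges. Here $|1-b|\le\frac13$. We fix $k\in\Sset$, write $\UOR_k=(u,0,w)$, and set $h:=-V$. By \eqref{bounds2},
\begin{equation}\label{h}
h>0,\qquad \tfrac89-u^2\le h\le1-u^2 .
\end{equation}
The set $\Omega_+$ lies in a right isosceles triangle with legs of length one, whose first Dirichlet eigenvalue is $5\pi^2$. Therefore
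\begin{equation}\label{poincare}
\int_\Omega|\nabla\phi|^2\ge5\pi^2\int_\Omega\phi^2\qquad\text{if $\phi\in H^1_0(\Omega)$ is odd in $x$ and in $y$.}
\end{equation}

\begin{lemma}\label{lem:kbound}
In case {\rm(II)}, every $k\in\Sset$ satisfies $k\le\frac53\pi^2$.
\end{lemma}

\begin{proof}
Let $\ell\pi^2$ be the first Dirichlet eigenvalue of $\Omega$. We first check that $\ell\le1.01$. The first eigenfunction of the untruncated square is $\varphi_0=\frac12(\cos\pi x+\cos\pi y)$, with eigenvalue $\pi^2$ and $\int\varphi_0^2=\frac12$. Let $d:=1-\max\{|x|,|y|\}$ and $\chi:=\min\{1,(10d-1)_+\}$, so that $\chi\varphi_0\in H_0^1(\Omega)$. Near the vertex $(1,0)$ we have $0\le\varphi_0\le\frac{\pi^2}4(d^2-y^2)$, and hence $\int_{-d}^d\varphi_0^2\,dy\le\frac{\pi^4}{15}d^5$. Summing over the four vertices, we find
\[
\int\varphi_0^2|\nabla\chi|^2\le\frac{400\pi^4}{15}\int_{0.1}^{0.2}s^5\,ds<0.03,\qquad
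\int\varphi_0^2\chi^2\ge\frac12-\frac{4\pi^4}{15}\int_0^{0.2}s^5\,ds>0.49 .
\]
Since $\int|\nabla(\chi\varphi_0)|^2=\pi^2\int\varphi_0^2\chi^2+\int\varphi_0^2|\nabla\chi|^2$, the bound on $\ell$ follows.

Let $\varphi$ be the first eigenfunction of $\Omega$, with $\int_\Omega\varphi^2=1$. It is even in $x$ and in $y$. Set
\[
\kappa:=k/\pi^2,\qquad m:=\int_\Omega h\varphi^2\in(0,1],\qquad a:=\int_\Omega u^2\varphi^2 .
\]
From $\mu(k)\ge0$ we get $\kappa m\le\ell$. From $\Lop u=0$ we get
\[
\int_\Omega|\nabla(u\varphi)|^2-k\int_\Omega hu^2\varphi^2=\int_\Omega u^2|\nabla\varphi|^2\le\ell\pi^2 .
\]
This identity holds first for test functions in $C_c^\infty$. It extends by density, which also shows that $u\varphi\in H^1_0(\Omega)$. By \eqref{poincare}, \eqref{h} and Jensen's inequality,
\[
5a\le\ell+\kappa\int_\Omega h(1-h)\varphi^2\le\ell+\kappa m(1-m)\le\ell(2-m).
\]
On the other hand, \eqref{h} gives $m+a\ge\frac89$. Hence $\frac{40}9\le5m+1.01\,(2-m)$, which implies $m>0.607$. We conclude that $\kappa\le1.01/0.607<\frac53$.
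\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trans} in case {\rm(II)}]
Set $\phi:=k\,\partial_ku_k$ and $\psi:=k\,\partial_kw_k$. These functions belong to $H_0^1(\Omega)$ because the datum is fixed, and $\phi$ is odd in $x$ and in $y$. With $Z:=k\,\partial_kV=2u\phi+\frac23(w-b)\psi$, we have
\begin{equation}\label{muprime}
\mu'(k)=\int_\Omega Z\eta^2-\nu,\qquad \nu:=\int_\Omega h\eta^2 .
\end{equation}
We shall estimate $Z$ in $L^2$. Differentiating \eqref{ELplanar} gives
\[
\Lop\phi+kuZ=khu,\qquad \Lop\psi+\tfrac32kG''(w)\psi+k(w-b)Z=kr,
\]
where $r:=(w-b)h-\frac32G'(w)=-k^{-1}\Delta w$. We test these equations with $\phi$ and $\psi/3$. By \eqref{poincare} and Lemma~\ref{lem:kbound},
\[
\langle\Lop\phi,\phi\rangle\ge(5\pi^2-k)\int_\Omega\phi^2\ge2k\int_\Omega\phi^2 .
\]
Also $\langle\Lop\psi,\psi\rangle\ge0$. For $\frac23\le b\le\frac43$, \eqref{G} and \eqref{bounds1} give $\frac12G''(w)\ge\frac{32}{81}$. Therefore
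\[
\int_\Omega\big(2\phi^2+\tfrac{32}{81}\psi^2+\tfrac12Z^2\big)\le\int_\Omega\big(hu\phi+\tfrac13r\psi\big),
\]
and Young's inequality yields
\begin{equation}\label{Z}
\int_\Omega Z^2\le\frac14\int_\Omega h^2u^2+\frac9{64}\int_\Omega r^2 .
\end{equation}

To bound $r$, note that $G'(w)\in H^1_0(\Omega)$, so $k\int_\Omega rG'(w)=\int_\Omega G''(w)|\nabla w|^2\ge0$. Using $(w-b)G'(w)\ge0$ and $0<h\le1$, we obtain
\[
\int_\Omega r^2\le\int_\Omega r\big(r+\tfrac32G'(w)\big)=\int_\Omega(w-b)hr\le\int_\Omega h^2\big\{(w-b)^2-\tfrac32(w-b)G'(w)\big\}.
\]
Write $w=1+(1-b)t$ with $0\le t\le1$. For $\frac23\le b\le\frac43$, \eqref{bounds1} gives $\frac{2b}3(2w+2-b)\ge\frac43$. The expression in braces is thus at most $(1-b)^2(1+t)(1-t/3)\le\frac4{27}$. We insert this in \eqref{Z}, and use $h\le1-u^2$ and $|\Omega|\le2$:
\[
\int_\Omega Z^2\le\frac14\int_\Omega h^2\Big(u^2+\frac1{12}\Big)\le\frac12\max_{0\le s\le1}(1-s)^2\Big(s+\frac1{12}\Big)=\frac2{27}\Big(\frac{13}{12}\Big)^3<\frac1{10}.
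\]

Since $\mu(k)=0$, we have $k\nu=\int_\Omega|\nabla\eta|^2\ge\pi^2$. The isoperimetric Sobolev inequality $\|f\|_2\le(4\pi)^{-1/2}\|\nabla f\|_1$, applied to $f=\eta^2$, gives $\int_\Omega\eta^4\le k\nu/\pi$. By the Cauchy-Schwarz inequality and Lemma~\ref{lem:kbound},
\[
\Big(\int_\Omega Z\eta^2\Big)^2\le\frac{k\nu}{10\pi}\le\frac{(k\nu)^2}{10\pi^3}\le\frac{5\pi}{18}\,\nu^2<\nu^2 .
\]
By \eqref{muprime}, $\mu'(k)<0$.
\end{proof}

\section{Conclusions}

For $A\le-5B^2/96C$, the OR solution stays the global minimizer of the full LdG energy until it becomes linearly unstable. The unstable mode rotates the eigenframe in the plane of the square, so it cannot be seen in the scalar reduction. The bifurcation is supercritical, and the two diagonal solutions that it creates are global minimizers from the outset. In cases (I) and (II), this describes the global minimizers at every size. For Lipschitz data, the description carries over to three-dimensional wells with natural boundary conditions on the top and bottom plates, whose minimizers are independent of the height variable \cite{chmw}.

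Two questions remain open. Outside cases (I) and (II), Lemmas~\ref{lem:S} and~\ref{lem:local} show that $\Sset$ has finitely many components, but we have not excluded components other than $(0,k_*]$. For $-5B^2/96C<A<0$, Theorem~\ref{th:planar} still holds, but $G$ is no longer convex on the range \eqref{bounds1}, and we do not know whether the transition is continuous.

\end{document}
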